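# A Sharp Criterion for the Nonlinear Stability of Multi-pole Dark Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multi-pole dark energy model has a potential-dominated attractor among homogeneous and isotropic universes. We determine when the evolution toward a pole remains stable under the full Einstein equations, with self-gravitating dark matter, on a three-torus. The answer depends on one number, the limit $\lambda_*$ of the logarithmic slope of the canonical potential at the pole. If $\lambda_*^2<3$, all sufficiently small perturbations, with no symmetry, give future complete universes in which $w\to-1+\lambda_*^2/3$ and the density contrast freezes. This covers plateaus, poles of arbitrarily high order, and accelerated, linear and decelerated expansion. If $\lambda_*^2\ge3$, arbitrarily small perturbations grow to a fixed size. The potential-dominated solution at $\lambda_*^2=3$ is therefore unstable, although it attracts the homogeneous solutions.

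## I. Introduction

A pole in the kinetic term of a scalar field stretches its potential. This mechanism was developed for inflation [1] and applied to dark energy by Linder [2]. Feng, Zhai and Li [3] allowed several poles and argued that the resulting model has a stable potential-dominated attractor. Their analysis is local and restricted to homogeneous, isotropic solutions. Within that class, the attractors of exponential potentials were found in Ref. [4], and a global description for bounded slopes is given in Ref. [5].

Stability without symmetry is a harder question. Ringström proved it for a potential with a positive nondegenerate minimum [6], and for exponential potentials with $a\propto t^p$, $p>1$ [7]; see also Ref. [8]. Hadžić and Speck [9] treated dust with a cosmological constant. Bernhardt [10] reached $2/3<p<1$ for an exponential potential without matter, and left $p=1$ open. Bernhardt, Fajman and Wyatt [11] recently treated the Einstein–de Sitter universe with a polytropic fluid. They also report an extension of Ref. [10] to a subdominant Euler fluid, due to Bernhardt and Wyatt and contained in Bernhardt's thesis. We know that work only from their description, and it may overlap with our stability result for exactly exponential, decelerating models.

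In this paper we prove a necessary and sufficient condition for nonlinear stability of the multi-pole model with dark matter. It goes beyond the results above in three ways. The potential need not have a minimum or be exponential, so the plateaus of Ref. [3] and the inverse powers of Ref. [2] are included. Linear expansion is covered. Finally, nonlinear instability is proved at the threshold and everywhere beyond it.

Several tools come from earlier work. Damping through gauge source functions is taken from Refs. [6,7]. Commuting with the dust velocity to recover a derivative is due to Ref. [9], and differentiation along the fluid is used to gain decay in Ref. [11]. Treating the homogeneous lapse and shift by first-order equations follows Ref. [10]. We combine these with a gauge built on the scalar field's own clock, in which the limiting equations are triangular at every pole.

In Sec. II we compute the slope at a pole. In Sec. III we obtain the homogeneous evolution and state the criterion. Sec. IV contains its proof, and Sec. V gives discussions and conclusions.

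## II. The multi-pole dark energy

In units $8\pi G=1$, the scalar Lagrangian is

$$
\mathcal L=-\frac{k^2}{2f^2(\sigma)}(\partial\sigma)^2-V(\sigma).\tag{1}
$$

Between two zeros of $f$, the canonical field is given by $d\phi=\pm k\,d\sigma/f$. Dark matter is dust with density $\rho$ and unit velocity $u$. With $\lambda=-V_\phi/V$, whose sign is opposite to that of Ref. [3], the field equations are

$$
\begin{gathered}
R_{\alpha\beta}=\partial_\alpha\phi\,\partial_\beta\phi+Vg_{\alpha\beta}+\rho\left(u_\alpha u_\beta+\tfrac12g_{\alpha\beta}\right),\\
\Box\phi=-\lambda V,\qquad\nabla_uu=0,\qquad\nabla_\alpha(\rho u^\alpha)=0.
\end{gathered}\tag{2}
$$

### A. Two poles

Take $f=\sigma(1-\beta\sigma^q)$ on $0<\sigma<\beta^{-1/q}$, and orient $\phi$ so that $V$ decreases. The two potentials of Ref. [3], with $n,\alpha>0$, give

$$
V\propto\sigma^n:\ \ \lambda=\frac{n(1-\beta\sigma^q)}{|k|},\qquad\quad
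V\propto e^{-\alpha\sigma}:\ \ \lambda=\frac{\alpha f}{|k|}.\tag{3}
$$

Both slopes are positive on the whole branch. As $\phi\to\infty$ they tend to $n/|k|$ and $0$, respectively.

### B. Multiple poles

Let $d=|\sigma-\sigma_*|$ be the distance to any one pole. Suppose $|f|=d^{\,r}f_0(d)$ and $V=d^{\,n}V_0(d)$, where $r\ge1$, $n\ge0$, and $f_0,V_0$ are smooth and positive. We place the pole at $\phi=+\infty$. Then

$$
\lambda=\frac{d^{\,r-1}f_0}{|k|}\left(n+d\,\partial_d\ln V_0\right)\longrightarrow
\lambda_*=\begin{cases}nf_0(0)/|k|,&r=1,\\0,&r>1.\end{cases}\tag{4}
$$

We call the pole attracting if $\lambda>0$ near it. Here $\partial_\phi=-|k|^{-1}d^{\,r}f_0\,\partial_d$, and $d$ decays exponentially in $\phi$ when $r=1$. Hence at an attracting pole, for large $\phi$,

$$
\begin{gathered}
\lambda>0,\qquad\lambda\to\lambda_*,\qquad\text{every }\partial_\phi^j\lambda\text{ is bounded},\\
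\lambda-\lambda_*\text{ decays exponentially if }\lambda_*>0.
\end{gathered}\tag{5}
$$

The examples (3) also satisfy (5). Apart from $V>0$, nothing else about the potential is needed for the criterion.

## III. Cosmological evolution

Consider an expanding flat FLRW solution $(a,\bar\phi,\bar\rho)$ with $\bar\rho>0$ which runs into an attracting pole, $\bar\phi\to\infty$.

If $\lambda>0$ on the whole branch, every expanding solution does so. Indeed, $a^3\dot{\bar\phi}$ then increases. If it stays negative, $H$ is bounded below and $\bar\phi$ converges. Otherwise $\bar\phi$ eventually increases. A finite limit is impossible in both cases, because $\ddot{\bar\phi}+3H\dot{\bar\phi}$ would tend to a positive constant with $H$ bounded.

Let $x=\ln a$, with a prime for $\partial_x$, and put

$$
y=\bar\phi',\quad\Omega=\frac{\bar\rho}{3H^2},\quad W=\frac V{H^2}=3-\frac{y^2}2-3\Omega,\quad\varepsilon=-\frac{H'}H=\frac{y^2+3\Omega}2 .
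$$

These quantities are bounded and obey

$$
y'=-(3-\varepsilon)y+\lambda W=-\left(3-\tfrac12y^2\right)(y-\lambda)+\tfrac32\Omega(y-2\lambda),\tag{6}
$$

$$
\Omega'=(2\varepsilon-3)\Omega,\qquad W'=(2\varepsilon-\lambda y)W.\tag{7}
$$

Near the pole $y'>0$ whenever $y=0$, so eventually $y>0$. The limits are the critical points of Ref. [4]:

$$
(y,\Omega)\to(y_*,\Omega_*)=\begin{cases}(\lambda_*,0),&\lambda_*^2\le3,\\(3/\lambda_*,\,1-3/\lambda_*^2),&\lambda_*^2>3,\end{cases}
\qquad\varepsilon\to\varepsilon_*=\tfrac12\min(\lambda_*^2,3).\tag{8}
$$

For $\lambda_*=0$, this follows from $W'\ge(3-W-o(1))W$, which forces $W\to3$.

For $\lambda_*>0$ we use a monotone function of the type familiar in this subject (cf. Ref. [5]). Let $\mathcal Z=(6-y_*y)^2W^{-\varsigma}\Omega^{\varsigma-1}$, where $\varsigma=1$ if $\lambda_*^2\le3$ and $\varsigma=3/(2\lambda_*^2-3)$ otherwise. Eqs. (6) and (7) give

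$$
\left(1-\frac{y_*y}6\right)(\ln\mathcal Z)'=-\frac{1+\varsigma}2(y-y_*)^2-(3-\lambda_*^2)_+\Omega+O\big(|\lambda-\lambda_*|(y+W)\big).\tag{9}
$$

The error is integrable, by (5), the bound $W\le C(y'+3y)$ and an integration by parts. Since $\ln\mathcal Z$ is bounded below, $(y-y_*)^2$ is integrable. As $y'$ and $y''$ are bounded, $y\to y_*$ and $y'\to0$. Eq. (6) then fixes the limit of $\Omega$.

We need three further facts. Write $b=1/(aH)$ and $\vartheta=y'/y$, so that $b'=(\varepsilon-1)b$.

**(a)** *If $\lambda_*^2<3$, then $\vartheta$ and all derivatives of $y,\Omega,\vartheta$ tend to zero.* The ratio $\kappa=\lambda/y$ satisfies

$$
\vartheta=W\kappa-3+\varepsilon,\qquad\kappa'=\lambda_\phi+\kappa(3-\varepsilon-W\kappa),\tag{10}
$$

and $\lambda_\phi\to0$ by (5). If $\lambda_*>0$, then $\kappa\to1$ by (8). If $\lambda_*=0$, comparison with $\kappa'=3\kappa(1-\kappa)$ shows that $\kappa\to0$ or $\kappa\to1$. The first alternative gives $\vartheta\to-3$ and a bounded $\bar\phi$, so it is excluded. Eqs. (6), (7) and (10) now bound all derivatives. A convergent function with bounded derivatives of every order has derivatives tending to zero.

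**(b)** *If $\lambda_*^2=2$, then $b$ has a positive finite limit.* Here $\Omega$ and $\lambda-\lambda_*$ decay exponentially in $x$. By (6), so do $y-\lambda_*$ and $\varepsilon-1$.

**(c)** *If $\lambda_*^2\ge3$, then $\int^\infty\Omega\,dx=\infty$.* Only $\lambda_*^2=3$ needs an argument. If $\Omega$ were integrable, (6) would make $y-\lambda_*$ integrable. Then $\ln\Omega$ would converge by (7), contradicting $\Omega\to0$.

Now let space be $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$. In a perturbed universe, define the scalar clock $T$ by $\phi=\bar\phi(T)$. We measure the deviation from the background by the coordinate-independent quantities

$$
\mathcal D_1=\left|\frac{\nabla T}{H(T)}+u\right|+\left|\frac{\nabla u}{H(T)}-(g+u\otimes u)\right|,\qquad
\mathcal D_2=\left|\frac{\rho}{\bar\rho(T)}-1\right|,\tag{11}
$$

with norms taken in $g+2u\otimes u$. The first controls the relative velocity of the two dark components, and the expansion, shear and vorticity of the dust. The second is the density contrast.

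Initial data consist of the spatial metric, the extrinsic curvature, $\phi$ and its normal derivative, $\rho$, and the dust velocity. They are smooth and satisfy the constraints. Our result is the following.

**Stability criterion.** *Assume (5), and fix a background with $\bar\rho>0$ and $\bar\phi\to\infty$.*

*(i) Let $\lambda_*^2<3$. There are $\nu>0$ and an integer $N$ such that the following holds for every sufficiently large $x_0$. Data within a sufficiently small $H^{N+2}$ distance $\delta$ of the background data at $x_0$ have a future causally geodesically complete development. Its future is covered by coordinates $(x,z^i)\in[x_0,\infty)\times\mathbb T^3$ in which*

$$
\mathcal D_1\le C\delta e^{-\nu(x-x_0)},\qquad\mathcal D_2+|T-x|\le C\delta .\tag{12}
$$

*Moreover, $\rho/\bar\rho(T)$ converges along every dust worldline.*

*(ii) Let $\lambda_*^2\ge3$. There is $\eta>0$ such that, for every sufficiently large $x_0$, some data arbitrarily $C^\infty$-close to the background data at $x_0$ evolve to $\mathcal D_1+\mathcal D_2>\eta$ in finite proper time.*

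## IV. Dynamical analysis

We assume $\lambda_*^2<3$ in parts A and B, and $\lambda_*^2\ge3$ in part C.

### A. Dynamical equations

In terms of the clock, $\partial\phi=y(T)\partial T$, $V=W(T)H(T)^2$, and

$$
\Box T=(\varepsilon-3)H^2-\vartheta\,\big((\nabla T)^2+H^2\big),\tag{13}
$$

where the background functions are evaluated at $T$. Put $D_0=\partial_x$ and $D_i=b(x)\partial_i$. We introduce the unknowns $\Psi=(\chi,\theta,s,\gamma)$, $v$ and $\mu$ by

$$
\begin{gathered}
T=x+\theta,\quad g^{00}=-H(T)^2(1+\chi),\quad g^{0i}=H(T)e^{-x}s^i,\quad g^{ij}=e^{-2x}(\delta^{ij}+\gamma^{ij}),\\
u=u^0Z,\qquad Z=D_0+v^iD_i,\qquad\sqrt{-g}\,\rho u^0=e^{3x}\bar\rho(x)\,e^{\mu}.
\end{gathered}\tag{14}
$$

With $z^0=x$, our gauge is

$$
\Box z^\alpha=F^\alpha,\qquad F^0=H(T)^2\big(\varepsilon(T)-3+\chi\big),\qquad F^i=0.\tag{15}
$$

Treat $g^{\alpha\beta}=\nabla z^\alpha\cdot\nabla z^\beta$ as scalars. Bochner's identity gives

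$$
\Box g^{\alpha\beta}=2\nabla^2z^\alpha\cdot\nabla^2z^\beta+2R^{\alpha\beta}+\nabla z^\alpha\cdot\nabla F^\beta+\nabla z^\beta\cdot\nabla F^\alpha,\tag{16}
$$

with $\Box=g^{\alpha\beta}\partial_\alpha\partial_\beta+F^\alpha\partial_\alpha$. Thus (2), (13) and (16) are wave equations for $\Psi$ with principal part

$$
\mathcal P=\partial_x^2-2G^iD_i\partial_x-G^{ij}D_iD_j,\qquad
G^i=\frac{H(x)}{H(T)}\frac{s^i}{1+\chi},\qquad G^{ij}=\frac{H(x)^2}{H(T)^2}\frac{\delta^{ij}+\gamma^{ij}}{1+\chi}.\tag{17}
$$

Call a function of $x$ and the fields *regular* if it and all its derivatives are bounded for large $x$ and small fields. By (a), the ratios $H(x)/H(T)$ and $\Omega(T)/\Omega(x)$ are regular. Since $[D_0,D_i]=(\varepsilon-1)D_i$, the connection coefficients in the frame $D_\alpha$ are regular functions of $(\Psi,D\Psi)$. All lower-order terms are therefore regular. In particular, the possibly unbounded factor $b$ occurs only inside $D_i$.

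As $x\to\infty$, the coefficients and their derivatives converge to those obtained by setting $\varepsilon=\varepsilon_*$, $y^2=2\varepsilon$, $W=3-\varepsilon$ and $\Omega=\vartheta=0$. We now linearize this limiting system, writing $H=H(x)$.

Subtracting (15) from (13) gives $\theta''+(3-\varepsilon)\theta'-b^2\Delta\theta=\chi$.

For the lapse, let $Q^2=-g^{00}=H^2(1+\zeta)$ and $F^0=H^2(\varepsilon-3+j)$, so that

$$
\zeta=\chi-2\varepsilon\theta,\qquad j=\chi+2\varepsilon(3-\varepsilon)\theta .
$$

Take an orthonormal frame with $e_0$ normal to the slices. Then

$$
\nabla^2x(e_0,e_0)=e_0Q=H^2(-\varepsilon+\zeta'/2-\varepsilon\zeta),\qquad\nabla^2x(e_0,e_a)=e_aQ .
$$

The spatial part of $\nabla^2x$ has background value $-H^2\delta_{ab}$. Only its trace enters $\nabla^2x\cdot\nabla^2x$ at first order, and by (15) this trace is $F^0+e_0Q$. Also

$$
R^{00}=H^4\big[2\varepsilon(1+2\zeta+2\theta')-(3-\varepsilon)(1+\zeta-2\varepsilon\theta)\big].
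$$

The $00$ component of (16) becomes

$$
\zeta''+(5-3\varepsilon)\zeta'+2(1-\varepsilon)(3-\varepsilon)\zeta-b^2\Delta\zeta
=-2j'-2(2-\varepsilon)j+8\varepsilon\theta'+4\varepsilon(3-\varepsilon)\theta.\tag{18}
$$

When we substitute $\zeta$, $j$ and the equation for $\theta$, all terms in $\theta$ and $\theta'$ cancel. What remains is a closed equation for $\chi$, listed below.

For the $0i$ component we work in units of $H^3e^{-x}$ and omit multiples of $D_i\chi$ and $D_i\theta$. The left side of (16) is $-s''-(1-3\varepsilon)s'+2(1-\varepsilon^2)s+b^2\Delta s$. Using $\Box z^i=0$, the Hessian, Ricci and gauge terms are $2(1+\varepsilon)(s'-s)$, $6(1-\varepsilon)s$ and $2\varepsilon(3-\varepsilon)s$.

For the $ij$ component we work in units of $H^2e^{-2x}$. The terms containing $\gamma$ are $-\gamma''+(1+\varepsilon)\gamma'+2(1-\varepsilon)\gamma+b^2\Delta\gamma$ on the left, and $4(\gamma'-\gamma)+2(3-\varepsilon)\gamma$ on the right. The other terms reduce to multiples of $\chi$ and $D_is^j$.

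Consequently each component $\Psi_A$ of the full nonlinear solution satisfies

$$
\mathcal P\Psi_A+c_A\Psi_A'+m_A\Psi_A=L_A+\mathcal R_A(x,\Psi,D\Psi)+\Omega(x)J_A(x,\Psi,v,\mu),\tag{19}
$$

where $L_A$ is linear with constant coefficients:

| $\Psi_A$ | $c_A$ | $m_A$ | $L_A$ depends on |
|---|---|---|---|
| $\chi$ | $7-3\varepsilon_*$ | $2(1-\varepsilon_*)(5-\varepsilon_*)$ | nothing |
| $\theta$ | $3-\varepsilon_*$ | $0$ | $\chi$ |
| $s$ | $3-\varepsilon_*$ | $2(1-\varepsilon_*)$ | $D_i\chi,\ D_i\theta$ |
| $\gamma$ | $3-\varepsilon_*$ | $0$ | $\chi,\ D_is$ |

The dust term has been split in two. Its value at $\rho=\bar\rho(T)$, $v=0$ is placed in $\mathcal R$, and the rest is $\Omega J$. Both $\mathcal R$ and $J$ are regular, and $J(x,0)=0$. By the linearization, the first field derivatives of $\mathcal R$ are $O(|\Psi|+|D\Psi|)+o(1)$ as $x\to\infty$.

The dust equations are

$$
Zv=-v+\Gamma(x,\Psi,D\Psi,v),\qquad Z\mu=-D_iv^i,\tag{20}
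$$

where $\Gamma$ is regular and $\partial_v\Gamma(x,0)=0$.

The gauge has one more useful property. For any small constants $\theta$ and $\gamma$, the fields $\chi=s=v=0$, $\rho=\bar\rho(T)$ solve (2) and (15) exactly, since they describe the background in translated and linearly transformed coordinates. Hence **$\mathcal R$ vanishes whenever $\chi=s=D\Psi=0$**, and so does $\Gamma$ if also $v=0$. This prevents the slow evolution along a plateau from producing secular growth.

Finally, two first-order equations hold:

$$
s'+2s=\ldots,\qquad\chi'+(5-\varepsilon_*)\chi=\ldots\tag{21}
$$

The dots denote terms with the properties of $\mathcal R+\Omega J$, plus $O(|D_i\Psi|+|D_iD_j\Psi|)$. The first equation is $\partial_\alpha(\sqrt{-g}\,g^{\alpha i})=0$. The second is the Hamiltonian constraint. To see this, insert the mean curvature $K=-(F^0+e_0Q)/Q$ into its homogeneous linear part, which comes from $K^2/3=(e_0\phi)^2/2+V$. The result is

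$$
\zeta'+2\varepsilon\theta'+(3-\varepsilon)\zeta+2j-2\varepsilon(3-\varepsilon)\theta=\chi'+(5-\varepsilon)\chi=0 .
$$

Local existence follows as for the Einstein–dust system [12]. Apply $Z$ to the wave equations (13), (16) and substitute $Z\mu$. The diagonal operators are then $Z\mathcal P$, $Z$, $Z$, which are strictly hyperbolic because $Z$ is timelike. The Leray indices are $(3,2,1)$ for $(\Psi,v,\mu)$ and $(0,1,0)$ for the equations. By the Leray–Dionne theorem [12], smooth data have a unique local smooth solution. It continues while the fields stay small and $(\Psi,\Psi',v,\mu)$ stays bounded in $H^{N+2}\times H^{N+1}\times H^{N+1}\times H^N$, with $N$ large.

Initially we take $\chi=s=0$ and fix $\chi',s'$ by (15). By the Bianchi identity, $\Box z^\alpha-F^\alpha$ obeys a homogeneous wave system. Its data vanish by the constraints, so the solution satisfies (2) and (15).

### B. Perturbations around the stable critical points

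Write $\|\cdot\|$ and $\|\cdot\|_N$ for the $L^2$ and $H^N$ norms on the coordinate torus. Put $Y=D\Psi$ and

$$
U=(\Psi,Y,D_iY,v,D_iv,\mu),\qquad
\mathcal K^2=\sum_{1\le|\alpha|\le3}\big(\|\partial^\alpha\Psi\|^2+\|\partial^\alpha Y\|^2\big),\qquad\mathcal N=b\,\mathcal K .
$$

Sobolev's inequality gives $|D_i\Psi|+|D_iY|\le C\mathcal N$. We work on an interval $[x_0,x_1)$ on which

$$
M:=\sup\big(\|U\|_\infty+\mathcal N\big)\le\eta .\tag{22}
$$

Here $\eta$ is small, and $x_0$ is so large that the $o(1)$ terms above are at most $\eta$. We will show that $M\le C\delta$. The Gagliardo–Nirenberg and Moser inequalities [13] are used throughout. Constants multiplying $\eta$ do not depend on $x_0$.

**Step 1: a rough bound at high order.** We claim that

$$
\|U(x)\|_N\le C\delta\,e^{C_0(x-x_0)},\qquad C_0\text{ independent of }N\text{ and }x_0,\tag{23}
$$

provided $\eta$ is small depending on $N$. Eq. (19) can be written

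$$
Y_0'-2G^iD_iY_0-G^{ij}D_iY_j=\Phi,\qquad Y_i'-D_iY_0=(\varepsilon-1)Y_i,
$$

with $\Phi$ regular in $(\Psi,Y,v,\mu)$. Apply $Z$ to this system and $D_i$ to the equation for $v$. The commutators $[Z,D_\alpha]$ are combinations of the $D_i$ with coefficients regular in $U$. Hence $U^*=(\Psi,Y,ZY,v,D_iv,\mu)$ solves

$$
\partial_xU^*+\mathcal A^i(x,\Psi,v)D_iU^*=\Phi^*(x,U),\qquad\Phi^*(x,0)=0,
$$

with regular coefficients. The $ZY$ block is symmetrized by $\mathrm{diag}(1,G^{ij})$, and the other blocks are transport equations.

The missing components of $U$ are recovered from

$$
D_iY_0=ZY_i-(\varepsilon-1)Y_i+O(U^2),\qquad b^2\Delta\Psi=ZY_0-\Phi+O(U^2),
$$

together with $\sum_{ij}\|D_iD_j\Psi\|_N^2=\|b^2\Delta\Psi\|_N^2$. The linear terms have spatially constant coefficients, so their bounds do not depend on $N$. Therefore $\|U\|_N\le C\|U^*\|_N+C_N\eta\|U\|_N$ and $\|\Phi^*\|_N\le(C+C_N\eta)\|U\|_N$.

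Each term of $[\partial^\alpha,\mathcal A^i]D_iU^*$ has the form $\partial^{\alpha_1}(D_j\mathcal A^i)\,\partial^{\alpha_2}U^*$ with $|\alpha_1|+|\alpha_2|=|\alpha|$. It is thus bounded by $C_N\eta\|U\|_N$. The derivatives $D_\alpha$ of the symmetrizer and of $\mathcal A^i$ are $O(\eta)$. The symmetric hyperbolic energy estimate now gives (23).

Let $\nu>0$ satisfy $3\nu<\min(3-2\varepsilon_*,1/2)$ and one further condition in Step 2, which does not involve $N$. Choose $N$ large, with $3C_0/N\le\nu$. Since $\Omega\le Ce^{-2\nu(x-x_0)}$, interpolation between $L^2$ and (23) gives

$$
\Omega\|U\|_3\le CM_1e^{-\nu(x-x_0)},\qquad M_1=\delta+M^{1-3/N}\delta^{3/N}.\tag{24}
$$

**Step 2: decay of spatial derivatives.** Let $\psi=\partial^\alpha\Psi_A$ with $1\le|\alpha|\le3$, and let $(c,m)=(c_A,m_A)$. Since $\psi$ has zero mean, $\|\psi\|\le b^{-1}\|b\,\partial\psi\|$. Integration by parts gives

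$$
\int(\mathcal P\psi+c\psi'+m\psi)(Z\psi+\psi)=E_\psi'+I_\psi+O(\eta)\big(\|\psi\|^2+\|D\psi\|^2\big),\tag{25}
$$

where

$$
\begin{aligned}
E_\psi&=\frac12\int\Big[(\psi'+\psi)^2+G^{ij}D_i\psi D_j\psi+(c+m-1)\psi^2+2(\psi'-G^iD_i\psi)v^jD_j\psi\Big],\\
I_\psi&=\int\Big[(c-1)\psi'^2+(2-\varepsilon_*)\,b^2|\partial\psi|^2+m\psi^2\Big].
\end{aligned}
$$

For large $x$ and small $\eta$, $E_\psi$ is uniformly equivalent to $\|\psi\|^2+\|D\psi\|^2$. Moreover $I_\psi\ge2\kappa_0E_\psi$ for a constant $\kappa_0>\varepsilon_*-1$. Both statements follow from $c\ge3-\varepsilon_*$, in three cases:

- If $\varepsilon_*<1$, then $c>2$ and $m\ge0$. We take $\kappa_0=0$.
- If $\varepsilon_*=1$, then $c\ge2$ and $m=0$. By (b), $b$ is bounded below, so Poincaré's inequality gives some $\kappa_0>0$.
- If $1<\varepsilon_*<3/2$, then $b\to\infty$, and terms with an undifferentiated $\psi$ are negligible. We take $\kappa_0=1/2$, which lies strictly between $\varepsilon_*-1$ and $2-\varepsilon_*$.

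Now differentiate (19). Moser's inequality and the algebra property of $H^2$ give

$$
\|\partial^\alpha\mathcal R\|\le C\eta\mathcal K,\qquad
\|[\partial^\alpha,\mathcal P]\Psi\|\le C\|\partial\Psi\|_2\,\|b\,\partial Y\|_2\le C\mathcal K\mathcal N\le C\eta\mathcal K .
$$

The dust source $F=\Omega\,\partial^\alpha J_A$ is too large to estimate directly when $b$ grows. Instead we use

$$
\int F(Z\psi+\psi)=\Big(\int F\psi\Big)'+\int\psi\,\big(F-ZF-F\,D_iv^i\big).\tag{26}
$$

By (20), $ZJ$ is a regular function of $U$ which vanishes at $U=0$. The commutator $[Z,\partial^\alpha]J$ has the form treated in Step 1. Hence $\|F\|+\|ZF\|\le C\Omega\|U\|_3$. Both integrals on the right of (26) contain $\psi$ undifferentiated, so both are at most $Cb^{-1}\mathcal K\,\Omega\|U\|_3$.

Let $E$ and $\mathcal J$ be the sums of $E_\psi$ and $\int F\psi$, with constant weights decreasing rapidly along the order $\chi,\theta,s,\gamma$. Each $L_A$ involves only earlier components. The terms $L_A$ therefore cost an arbitrarily small multiple of $E$. For some $\kappa_1>\varepsilon_*-1$ we obtain

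$$
(E-\mathcal J)'\le-2\kappa_1E+Cb^{-1}\mathcal K\,\Omega\|U\|_3 .
$$

The remaining condition on $\nu$ is $3\nu<\kappa_1+1-\varepsilon_*$. For $\hat E=b^2(E-\mathcal J)$, Young's inequality gives

$$
\hat E'\le-4\nu\hat E+C\Omega^2\|U\|_3^2,\qquad\mathcal N^2\le C\hat E+C\Omega^2\|U\|_3^2 .
$$

Together with (24), this yields

$$
\mathcal N\le CM_1e^{-\nu(x-x_0)}.\tag{27}
$$

**Step 3: undifferentiated fields.** Fix a spatial point and let $\mathcal Q=|\chi|+|s|+|\Psi'|$. We have $\mathcal P\Psi=\Psi''+O(\mathcal N)$. The vanishing property of $\mathcal R$ gives $|\mathcal R|\le C\eta(\mathcal Q+\mathcal N)$. Up to errors $O(\eta\mathcal Q+M_1e^{-\nu(x-x_0)})$, Eqs. (19) and (21) therefore read

$$
\chi'=-(5-\varepsilon_*)\chi,\quad s'=-2s,\quad\theta''=-(3-\varepsilon_*)\theta'+\chi,\quad\gamma''=-(3-\varepsilon_*)\gamma'+O(|\chi|).
$$

The first two equations eliminate $\chi'$ and $s'$ from the errors. What remains is a small perturbation of a triangular system for $(\chi,s,\theta',\gamma')$, with diagonal entries below $-3/2$. Thus $\mathcal Q\le CM_1e^{-\nu(x-x_0)}$, and integration gives $|\theta|+|\gamma|\le CM_1$.

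**Step 4: dark matter.** Along the flow of $Z$, Eq. (20) gives $Z|v|\le-(1-C\eta)|v|+C(\mathcal Q+\mathcal N)$. Applying $\partial^\alpha$ with $1\le|\alpha|\le3$ to (20), and using $|D_iv|\le\eta$, we also find

$$
\big(b\|\partial v\|_2\big)'\le(\varepsilon_*-2+C\eta)\,b\|\partial v\|_2+C\mathcal N .
$$

Hence $|v|+|D_iv|\le CM_1e^{-\nu(x-x_0)}$. The equation $Z\mu=-D_iv^i$ then gives $|\mu|\le CM_1$.

**Step 5: global existence.** We have shown that $M\le C(\delta+M^{1-3/N}\delta^{3/N})$, and therefore $M\le C\delta$. For small $\delta$ this improves (22). By (23) and the continuation criterion, the solution exists for all $x\ge x_0$.

The tensors in $\mathcal D_1$ have regular components which vanish when $\chi=s=D\Psi=v=D_iv=0$. The ratio $\rho/\bar\rho(T)$ equals $e^{\mu+3\theta}\sqrt{\det(\delta^{ij}+\gamma^{ij})}$ up to decaying terms, and $Z\mu$, $Z\theta$, $Z\gamma$ decay exponentially. This proves (12) and the convergence of the contrast.

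Finally, let $\mathbf p$ be the tangent of a future inextendible causal geodesic, and let $\mathfrak e=-g(\mathbf p,u)$. Along the geodesic $x\to\infty$, at an affine rate comparable to $H\mathfrak e$. The affine derivative of $\mathfrak e$ is $-\mathbf p^\alpha\mathbf p^\beta\nabla_\alpha u_\beta\le CH\mathcal D_1\mathfrak e^2$. So $(\ln\mathfrak e)'\le C\mathcal D_1$, and $\mathfrak e$ is bounded. Since $H$ is bounded too, the affine length is infinite. This proves (i).

### C. Perturbations around the unstable critical points

Now $\varepsilon_*=3/2$. At $x_0$ take the spatial metric

$$
h=e^{2x_0}\big[dz^2+(1+\delta\cos z)^2(dz_2^2+dz_3^2)\big]\tag{28}
$$

and the extrinsic curvature $H(x_0)h$. Give $\phi$ and its normal derivative their background values, let $u$ be normal, and put $\rho=\bar\rho+R[h]/2$. The constraints hold. For small $\delta\ne0$ the density is positive and not constant.

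Suppose that $\mathcal D_1+\mathcal D_2\le\eta$ throughout the future development. We will deduce that the initial density is constant, which is a contradiction.

By symmetry, the metric in comoving coordinates is $-d\tau^2+A^2dz^2+B^2(dz_2^2+dz_3^2)$. Let $\mathsf H(\tau)$ be the value of $H(T)$ at $z=0$. In this part a prime denotes $\partial_\xi$, where $d\xi=\mathsf H\,d\tau$ and $\xi=0$ initially. Define

$$
\begin{gathered}
\mathsf e=(A\mathsf H)^{-1}\partial_z,\quad\hat\varepsilon=-\mathsf H'/\mathsf H,\quad h_A=A'/A,\quad h_B=B'/B,\quad\Theta=h_A+2h_B,\\
\Pi=\phi',\quad P=\mathsf e\phi,\quad\varpi=\mathsf e\ln B,\quad\omega=\rho/\mathsf H^2,\quad\mathcal W=V/\mathsf H^2 .
\end{gathered}
$$

The field equations become

$$
\begin{aligned}
\Pi'&=\mathsf eP+2\varpi P-(\Theta-\hat\varepsilon)\Pi+\lambda\mathcal W,&P'&=\mathsf e\Pi+(\hat\varepsilon-h_A)P,\\
\Theta'&=\hat\varepsilon\Theta-h_A^2-2h_B^2-\tfrac12\omega-\Pi^2+\mathcal W,&(\ln\rho)'&=-\Theta,\\
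2h_B'&=2\hat\varepsilon h_B-3h_B^2+\varpi^2-\tfrac12(\Pi^2+P^2)+\mathcal W,&\varpi'&=(\hat\varepsilon-h_B)\varpi-\tfrac12\Pi P,
\end{aligned}\tag{29}
$$

with the Hamiltonian constraint

$$
2\,\mathsf e\varpi+3\varpi^2=2h_Ah_B+h_B^2-\omega-\tfrac12(\Pi^2+P^2)-\mathcal W.\tag{30}
$$

**Step 1: consequences of the assumption.** Let $\ell=\mathsf H\oint A\,dz$ be the length of the $z$-circle in Hubble units. Choose $x_0$ so large that its initial value $\ell_0=2\pi/b(x_0)$ is at most $\eta$, and the background is within $\eta$ of its limit.

The assumption gives $|\mathsf e(\mathsf H/H(T))|\le C\eta$. While $\ell\le1$, it follows that $H(T)/\mathsf H=1+O(\eta)$ and that $T$ varies by $O(\eta)$ on each slice. Then

$$
h_A,h_B=1+O(\eta),\quad\hat\varepsilon=\tfrac32+O(\eta),\quad\Pi=y_*+O(\eta),\quad P=O(\eta),\quad\omega=3\Omega(T|_{z=0})(1+O(\eta)).
$$

Thus $\ell'=(-\frac12+O(\eta))\ell$. The bounds therefore persist, with

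$$
\ell\le\ell_0e^{-\xi/4}.\tag{31}
$$

The right side of (30) is $O(\eta)$. Evaluating (30) at the extrema of $\varpi$ gives $\varpi^2\le C\eta$.

The system (29) is semilinear along the vector fields $\partial_\xi$ and $\partial_\xi\pm\mathsf e$, and $[\partial_\xi,\mathsf e]=(\hat\varepsilon-h_A)\mathsf e$. Commuting repeatedly with $\mathsf e$ and applying Gronwall's inequality bounds all derivatives on finite intervals. Hence the solution exists for all $\xi\ge0$.

Let $\langle\cdot\rangle$ be the volume average on a slice and $\|\cdot\|$ the corresponding $L^2$ norm. A tilde denotes the deviation from the average. Since $B$ and $\rho$ are nearly constant on each slice, the normalized measures of volume, arc length and dust mass are uniformly comparable. Put

$$
S=\sup_\xi\Big(\|\tilde\Theta\|+\|\tilde h_B\|+\|\widetilde{\ln\rho}\|\Big)<\infty,\qquad\mathcal E=\|\tilde\Pi\|^2+\|P\|^2 .
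$$

**Step 2: the scalar field stays nearly homogeneous.** Poincaré's inequality gives $\|\tilde\phi\|\le C\ell\sqrt{\mathcal E}$. The expression $\mathsf eP+2\varpi P$ is the rescaled Laplacian of $\phi$, and $\|\widetilde{\Theta'}\|\le C(S+\sqrt{\mathcal E})$ by (29). Up to errors $O(\eta\mathcal E+\ell S\sqrt{\mathcal E})$ we therefore have

$$
\begin{aligned}
\tfrac12\mathcal E'&=-\tfrac32\|\tilde\Pi\|^2+\tfrac12\|P\|^2-\langle\Pi\rangle\langle\tilde\Theta\tilde\Pi\rangle,\\
\langle\tilde\phi\tilde\Pi\rangle'&=\|\tilde\Pi\|^2-\|P\|^2,\\
\big(\langle\Pi\rangle\langle\tilde\Theta\tilde\phi\rangle\big)'&=\langle\Pi\rangle\langle\tilde\Theta\tilde\Pi\rangle .
\end{aligned}
$$

The right sides add up to $-\mathcal E/2$. Let

$$
\mathcal F=\tfrac12\mathcal E+\langle\tilde\phi\tilde\Pi\rangle+\langle\Pi\rangle\langle\tilde\Theta\tilde\phi\rangle=\tfrac12\mathcal E+O(\ell\mathcal E+\ell S\sqrt{\mathcal E}).
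$$

Then $\mathcal F'\le-\frac34\mathcal F+C\ell^2S^2$ and $\mathcal F(0)=0$. By (31), $\sqrt{\mathcal E}\le C\ell_0Se^{-\xi/4}$.

The function $\varpi$ vanishes somewhere on the circle, and $\mathsf e\varpi$ has zero arc-length mean. Hence (30) gives

$$
\|\varpi\|_\infty\le C\ell\,\|\widetilde{\mathsf e\varpi}\|\le C\ell\big(S+\sqrt{\mathcal E}+\|\varpi\|_\infty^2\big).
$$

Absorbing the last term, we obtain

$$
\sqrt{\mathcal E}+\|\varpi\|_\infty\le C\ell_0S\,e^{-\xi/4}.\tag{32}
$$

**Step 3: the density contrast.** Let $[\,\cdot\,]$ denote the difference between two dust worldlines, and put

$$
\varrho=[\ln\rho],\qquad\mathfrak g=|[\Pi]|+|[\phi]|+|[P^2]|+|[\varpi^2]| .
$$

By (29), $[h_B]'=-(\frac32+O(\eta))[h_B]+O(\mathfrak g)$, with zero initial value. So both $\sup|[h_B]|$ and $\int|[h_B]|\,d\xi$ are at most $C\int\mathfrak g\,d\xi$.

Since $\varrho'=-[\Theta]$, the equation for $\Theta$ gives

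$$
\varrho''+c_1\varrho'-c_2\varrho=F,\qquad\varrho'(0)=0,\qquad|F|\le C\big(|[h_B]|+\mathfrak g\big).\tag{33}
$$

Here $c_1=\frac12+O(\eta)$, and $2c_2$ is the logarithmic mean of the two values of $\omega$. Thus $c_2$ is positive and bounded, and $\int c_2\,d\xi=\infty$ by (c).

Let $G$ solve the homogeneous equation with $G(0)=1$ and $G'(0)=0$. It is increasing. It is also unbounded, because $G'+G-1\ge\int_0^\xi c_2$. The Wronskian identity gives

$$
|(\varrho/G)'(\xi)|\le\frac1{G(\xi)}\int_0^\xi e^{-(\xi-t)/4}|F(t)|\,dt .
$$

By assumption $\varrho$ is bounded, so $\varrho/G\to0$. Integrating from infinity and using the monotonicity of $G$, we get $\sup|\varrho|\le4\int|F|\,d\xi$. Eq. (33) then bounds $\varrho'$ as well. Altogether,

$$
\sup_\xi\big(|[\ln\rho]|+|[\Theta]|+|[h_B]|\big)\le C\int_0^\infty\mathfrak g\,d\xi .
$$

Take the $L^2$ norm over pairs of worldlines with respect to the conserved dust mass. Minkowski's inequality and (32) yield

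$$
S\le C\int_0^\infty\big(\sqrt{\mathcal E}+\|\varpi\|_\infty\big)\,d\xi\le C\ell_0S\le C\eta S .
$$

The constant is independent of $\eta$, $x_0$ and $\delta$. For a small fixed $\eta$ this forces $S=0$, although the initial density is not constant. This proves (ii).

## V. Discussions and Conclusions

By Eq. (4), the criterion can be read directly from the Lagrangian (1). An attracting pole is nonlinearly stable whenever $V(\sigma_*)>0$, or whenever its order $2r$ exceeds two. At a pole of order two where $V$ vanishes to order $n$, the evolution is stable exactly when

$$
n^2f_\sigma(\sigma_*)^2<3k^2 .\tag{34}
$$

In every stable case, Eqs. (8) and (12) show that the local equation of state of dark energy tends to $-1+\lambda_*^2/3$ and the matter fraction tends to zero, uniformly in space.

For the two-pole model, every expanding flat solution with dark matter falls under the criterion. The dilaton potential is always stable. The power law $V\propto\sigma^n$ is stable if and only if $n^2<3k^2$. The example $n=2$, $k=1$ of Ref. [3] therefore leaves its plateau, tends to the scaling solution with $\Omega=1/4$, and is nonlinearly unstable.

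The instability concerns closeness to the homogeneous solution, and we make no claim that a singularity forms. We have not treated noncompact spatial sections, radiation, poles of order below two, or fields that settle at a minimum between two poles.

In conclusion, a multi-pole dark energy universe that runs into an attracting pole is nonlinearly stable if and only if $\lambda_*^2<3$. By (7), (8) and (c), this is equivalent to $\int^\infty\Omega\,d\ln a<\infty$. Acceleration is not necessary for stability, and dark energy domination is not sufficient.
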